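\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\SC}{\mathscr{S}}
\newcommand{\RO}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

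\title{The Sharp Range of the Weyl Calculus on Graded Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(\rho,\delta)$ for which a $\tau$-quantization on a graded Lie group $G$ yields a symbolic calculus for the H\"ormander classes $S^m_{\rho,\delta}(G)$. The composition theorem of Federico, Rottensteiner and Ruzhansky requires $\delta<\rho/v_n$, where $v_n$ is the largest dilation weight. We show that for all their quantizations, the Weyl quantization included, the exact range is the Euclidean one: $0\le\delta\le\rho\le1$, $\delta<1$.

More generally, to every smooth quantizing function $\tau$ compatible with the Schwartz space we attach an exponent $\theta\in(0,1]$, determined by a finite jet of $\tau$ at the identity. The composition theorem and the $L^2$-boundedness of the operators of order zero are each shown to hold if and only if $\delta\le\theta\rho$ and $\delta<\theta$.
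\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\R^n$ the Weyl quantization
\[
\Op^{\mathrm w}(\sigma)f(x)=(2\pi)^{-n}\iint e^{\ii(x-z)\cdot\xi}\,\sigma\Bigl(\frac{x+z}2,\xi\Bigr)f(z)\,dz\,d\xi
\]
turns the classes $S^m_{\rho,\delta}(\R^n)$ into a filtered $*$-algebra of operators whenever
\begin{equation}\label{eq:H}
0\le\delta\le\rho\le1,\qquad \delta<1 .
\end{equation}
This algebra coincides with the one produced by the Kohn--Nirenberg quantization, and its elements of order zero are bounded on $L^2$; see \cite{CV,Ho}. Ching's example \cite{Ch} shows that $L^2$-boundedness is lost at $\rho=\delta=1$.

For a graded group $G$, with dilation weights $v_1\le\dots\le v_n$, Fischer and Ruzhansky \cite{FR0,FR} introduced classes $S^m_{\rho,\delta}(G)$ of operator-valued symbols. They proved the composition theorem for the Kohn--Nirenberg quantization $\Op$ in the range \eqref{eq:H} with $\rho\ne0$. M\u antoiu and Ruzhansky \cite{MR} associated a quantization with any \emph{quantizing function} $\tau:G\to G$. If $\kappa(x,\cdot)$ is the inverse group Fourier transform of the symbol $\sigma(x,\cdot)$, it reads
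\begin{equation}\label{eq:Op}
\Op^\tau(\sigma)f(x)=\int_G\kappa\bigl(x\tau(y)^{-1},y\bigr)f(xy^{-1})\,dy .
\end{equation}
The choice $\tau\equiv e_G$ gives $\Op$, and $\tau(y)=\exp(\frac12\log y)$ gives the Weyl quantization. Nonlinear quantizing functions on $\R^n$ were studied in \cite{ER} for symbols of type $(1,0)$.

The symbolic calculus for \eqref{eq:Op} is due to Federico, Rottensteiner and Ruzhansky \cite{FRR}. Their minimal requirement, which gives \eqref{eq:Op} a meaning for all tempered $\kappa$, is
\begin{itemize}
\item[(CV)] $\tau$ is smooth, and the pullback by $(x,z)\mapsto(x\tau(z^{-1}x)^{-1},z^{-1}x)$ is an automorphism of $\SC(G\times G)$.
\end{itemize}
Their theorems use a stronger condition (HP), under which the $j$-th exponential coordinate of $\tau$ is a homogeneous polynomial of degree $v_j$ of a certain triangular form. With the normalization $v_1=1$, their main result is the composition theorem for $\delta<\rho/v_n$. Changes of quantization and adjoints are treated there for $\delta<\min\{\rho,1/v_n\}$, and together with \cite{FR} this also yields compositions in that range. For the Heisenberg group they announce an extension to $\delta<\rho$. For general $G$, even the continuity of $\Op^\tau(\sigma)$ on $\SC(G)$ is left open when $\delta\ge1/v_n$.

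\begin{questions}\leavevmode
\begin{itemize}
\item[(Q1)] Does the Weyl calculus exist on every graded group in the whole range \eqref{eq:H}, including the line $\delta=\rho$?
\item[(Q2)] If $\tau$ is only known to satisfy (CV), for exactly which $(\rho,\delta)$ is there a calculus?
\end{itemize}
\end{questions}

We answer both questions. Let $|\cdot|$ be a homogeneous quasi-norm and put $a=\tau(e_G)$. We define $\theta(\tau)$ as the largest number $\theta$ such that
\begin{equation}\label{eq:theta}
|\tau(y)a^{-1}|+|\tau(y)y^{-1}a^{-1}|=O(|y|^\theta)\qquad\text{as }y\to e_G .
\end{equation}
It exists and lies in $[v_1/v_n,1]$; see \eqref{eq:jet}.

\begin{theorem}\label{thm:main}
Let $G$ be a graded group, let $\tau$ satisfy {\rm(CV)}, and let $\rho,\delta\in[0,1]$. Write $\theta=\theta(\tau)$ and $\Psi^m_\tau=\Op^\tau(S^m_{\rho,\delta}(G))$. The following are equivalent.
\begin{itemize}
\item[(a)] $\delta\le\theta\rho$ and $\delta<\theta$.
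\item[(b)] For all $m_1,m_2\in\R$, the operators in $\Psi_\tau^{m_2}$ map $\SC(G)$ into itself and $\Psi^{m_1}_\tau\Psi^{m_2}_\tau\subseteq\Psi^{m_1+m_2}_\tau$.
\item[(c)] The assertion in {\rm(b)} holds for one pair $(m_1,m_2)$.
\item[(d)] Every operator in $\Psi^0_\tau$ is bounded on $L^2(G)$.
\end{itemize}
In this case the composition of symbols is continuous and each $\Psi^m_\tau$ is closed under adjoints. If $\delta<\theta\rho$, composite and adjoint symbols have asymptotic expansions whose orders decrease in steps of $\theta\rho-\delta$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\tau$ be a polynomial map which commutes with the dilations, for instance any $\tau$ satisfying {\rm(HP)}. Then the composition theorem for $\Op^\tau$ holds if and only if \eqref{eq:H} holds. In this range $\Psi^m_\tau=\Op(S^m_{\rho,\delta}(G))$, and the asymptotic expansions of \cite{FRR} are valid for all $\delta<\rho$.
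\end{corollary}

The theorem also explains the number $\rho/v_n$. When $v_1=1$, the range in which \emph{every} $\tau$ satisfying (CV) gives a calculus is $\delta\le\rho/v_n$, $\delta<1/v_n$ (Example~\ref{ex:theta}).

Condition (a) compares three lengths. At frequency $\lambda$ the kernel is concentrated on $|y|\lesssim\lambda^{-\rho}$. On this set $\tau$ moves the base point by $\lambda^{-\theta\rho}$, while the symbol varies in $x$ at the scale $\lambda^{-\delta}$. Turning this into a proof requires the following.
\begin{itemize}
\item[--] At $\delta=\theta\rho$ Taylor expansions gain nothing. We therefore estimate operator norms, and not absolute values of kernels. The expansions are deduced afterwards, by differentiating a family of products with respect to a dilation parameter.
\item[--] The displacement of the base point is converted into multiplication of the kernel by smooth functions. Such multipliers turn out to preserve frequency localization at every scale $\lambda^{-\gamma}$ with $\gamma<1$.
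\item[--] For the converse we need counterexamples on an arbitrary graded group. They are built from the blow-up of $\tau$ at the identity.
\end{itemize}
Several of the tools are classical. The reduction of type $(\rho,\rho)$ to type $(0,0)$ by dyadic rescaling can be found in \cite[Ch.~VII]{St} and, for graded groups, in \cite[\S5.7]{FR}. Separating variables by a Fourier expansion is a device of Coifman and Meyer \cite{CM}. Lemma~\ref{lem:mult} is a frequency-localized form of the action of Eymard's Fourier algebra \cite{Ey} on the group von Neumann algebra; Schwartz multipliers of symbol classes appear in \cite{BFF}. The idea of reaching the $\tau$-product through a change of quantization is mentioned in \cite[\S4.3]{FRR}.

The paper is arranged as follows. Section~\ref{sec:prelim} lists the facts about graded groups that we use. Section~\ref{sec:symbols} describes the symbol classes by dyadic pieces. Section~\ref{sec:calculus} develops the calculus and proves (a)$\Rightarrow$(b). Section~\ref{sec:sharp} shows that each of (c) and (d) implies (a). Section~\ref{sec:appl} treats continuity on Sobolev spaces, and with it (a)$\Rightarrow$(d). The implication (b)$\Rightarrow$(c) is trivial.

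\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite[Ch.~1]{FS} and \cite[Chs.~3--4]{FR}.

\subsection{Graded groups}
We identify $G$ with $\R^n$ by exponential coordinates with respect to a basis $X_1,\dots,X_n$ adapted to the gradation, with integer weights $1\le v_1\le\dots\le v_n$. Then $x^{-1}=-x$ and $(xy)_1=x_1+y_1$, and Lebesgue measure is a bi-invariant Haar measure. The maps $D_rx=(r^{v_j}x_j)_j$, $r\ge0$, are endomorphisms of $G$. We write
\[
Q=\sum_j v_j,\quad [\alpha]=\sum_jv_j\alpha_j,\quad |x|=\max_j|x_j|^{1/v_j},\quad \la x\ra^2=1+\sum_jx_j^2 .
\]
Homogeneity always refers to the $D_r$. We abbreviate $\SC=\SC(G)$, and $\SC_0$ is the space of Schwartz functions all of whose moments vanish.

For $k\in\SC'$ let $C_kf(x)=(f*k)(x)=\int f(xy^{-1})k(y)\,dy$. Then $C_{k*k'}=C_{k'}C_k$ and $C_k^*=C_{k^*}$, where $k^*(y)=\overline{k(y^{-1})}$. The polynomial $(xy)^\alpha$ is homogeneous of degree $[\alpha]$ in $(x,y)$, which gives the Leibniz rule
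\begin{equation}\label{eq:leib}
y^\alpha(k*k')=\sum_{[\alpha_1]+[\alpha_2]=[\alpha]}c^\alpha_{\alpha_1\alpha_2}\,(y^{\alpha_1}k)*(y^{\alpha_2}k').
\end{equation}

\subsection{Invariant derivatives and Taylor expansions}
We regard $X_j$ as a left-invariant vector field and denote its right-invariant counterpart by $\tilde X_j$. Thus $X_jC_k=C_{X_jk}$ and $C_kX_j=C_{\tilde X_jk}$. A product of the $X_j$ of total weight $l$ is a linear combination of the $X^\beta$ with $[\beta]=l$. Each of the families $X^\beta$, $\tilde X^\beta$, $\partial^\beta$ can be expressed through either of the other two with polynomial coefficients. Expanding $\mathrm{Ad}(u^{-1})X^\beta$ gives a finite sum
\begin{equation}\label{eq:Ad}
X_x^\beta\bigl[F(xu)\bigr]=\sum_{[\beta']\ge[\beta]}b_{\beta\beta'}(u)\,(X^{\beta'}F)(xu),
\end{equation}
where $b_{\beta\beta'}$ is a homogeneous polynomial of degree $[\beta']-[\beta]$.

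Write the Euler field as $\sum_jv_ju_j\partial_j=\sum_jr_j(u)X_j$, with $r_j$ a homogeneous polynomial of degree $v_j$. Let $q_\beta$ be the homogeneous polynomials with $X^\alpha q_\beta(e_G)=\delta_{\alpha\beta}$. Then
\begin{align}
\partial_tF(xD_tu)&=\sum_jt^{v_j-1}r_j(u)\,(X_jF)(xD_tu),\label{eq:euler}\\
\frac1{l!}\,\partial_t^l\big|_{t=0}F(xD_tu)&=\sum_{[\beta]=l}q_\beta(u)\,X^\beta F(x).\label{eq:taylor}
\end{align}
Indeed, iterating \eqref{eq:euler} shows that the left side of \eqref{eq:taylor} is a combination of the $X^\beta F(x)$ with $[\beta]=l$, and the choice $F=q_\beta$, $x=e_G$ identifies the coefficients.

\subsection{Rockland operators}
Fix a positive Rockland operator $\RO$ of homogeneous degree $\nu$. It is essentially self-adjoint on $L^2(G)$. Put $\Lambda=(I+\RO)^{1/\nu}$, and let $H^s=L^2_s(G)$ be the Sobolev space with norm $\|\Lambda^sf\|_{L^2}$. We use three results from \cite[Ch.~4]{FR}, the last of which is Hulanicki's theorem \cite{Hu}.
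\begin{itemize}
\item[(R1)] $\Lambda^s$ preserves $\SC$, and $X^\beta:H^{s+[\beta]}\to H^s$ is bounded for all $s\in\R$.
\item[(R2)] $H^s$ embeds in the bounded continuous functions for $s>Q/2$.
\item[(R3)] If $\varphi\in C_c^\infty(\R)$, then $\varphi(\RO)=C_k$ with $k\in\SC$.
\end{itemize}
In particular, the norms $\|y^\alpha f\|_{H^s}$ define the topology of $\SC$. An unmarked norm is that of $L^2(G)$ or of the operators on it. We set
\[
\|k\|_{s\to t}=\|\Lambda^tC_k\Lambda^{-s}\|,\qquad\|k\|_\op=\|k\|_{0\to0}\le\|k\|_{L^1}.
\]
By (R2) the Dirac mass at $e_G$ lies in $H^{-Q}$. Applying $C_k$ to it, we get
\begin{equation}\label{eq:sup}
\|k\|_{H^t}\lesssim\|k\|_{-Q\to t},\qquad\|k\|_{L^\infty}\lesssim\|k\|_{-Q\to Q}.
\end{equation}
Finally, let $k_{(\lambda)}=\lambda^Qk\circ D_\lambda$ and $U_\lambda f=\lambda^{Q/2}f\circ D_\lambda$. The operator $U_\lambda$ is unitary, $C_{k_{(\lambda)}}=U_\lambda C_kU_\lambda^{-1}$, and $U_\lambda^{-1}X^\beta U_\lambda=\lambda^{[\beta]}X^\beta$.

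\section{Symbol classes and Sobolev spaces}\label{sec:symbols}

In this section $\rho,\delta\in[0,1]$ are arbitrary. We use the following convention throughout. An inequality with an index $N$ on the left and $N'$ on the right asserts that for each $N\in\mathbb N_0$ it holds for some $N'$. Neither $N'$ nor the implied constant depends on the symbols, on the frequency $\lambda\ge1$, or on dyadic indices.

\subsection{H\"ormander-type symbol classes}
We identify a symbol $\sigma(x,\pi)$ with its associated kernel $\kappa(x,y)$ and write $\Op^\tau(\kappa)$. On kernels, $X_j$ acts in $x$, whereas $Y_j$ and $\tilde Y_j$ denote $X_j$ and $\tilde X_j$ acting in $y$. Convolutions and the involution $\kappa\mapsto\kappa^*$ are taken in $y$. The difference operator $\Delta^\alpha$ is multiplication of $\kappa$ by $\tilde q_\alpha(y)=q_\alpha(y^{-1})$, and the pointwise product $\sigma_1\sigma_2$ has kernel $\kappa_2*\kappa_1$.

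The class $S^m=S^m_{\rho,\delta}(G)$ consists of the smooth maps $x\mapsto\kappa(x,\cdot)\in\SC'$ for which all the seminorms
\begin{equation}\label{eq:S}
\|\kappa\|_{S^m,N}=\sup_{x\in G}\ \sup_{[\alpha],[\beta],|s|\le N}\|y^\alpha X^\beta\kappa(x,\cdot)\|_{s+m-\rho[\alpha]+\delta[\beta]\to s}
\end{equation}
are finite. This is \cite[Def.~5.2.11]{FR}, by Plancherel's theorem and because the $y^\alpha$ and the $\tilde q_\alpha$ of a given degree span the same space. (See Remark~\ref{rem:onesided} for the role of $s$.) It is a Fr\'echet space, continuously embedded in $\SC'(G\times G)$. By \eqref{eq:sup}, $S^{-\infty}=\bigcap_mS^m$ consists of the smooth functions $\kappa$ such that each $X^\beta\kappa(x,\cdot)$ is bounded in $\SC$ uniformly in $x$.

By \eqref{eq:S} and \eqref{eq:leib}, the involution on $S^m$, the maps $X^\beta:S^m\to S^{m+\delta[\beta]}$ and the convolution $S^{m_1}\times S^{m_2}\to S^{m_1+m_2}$ are continuous. So is
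\begin{equation}\label{eq:onS}
S^m\times\SC\to\SC,\qquad(\kappa,f)\mapsto\Op(\kappa)f .
\end{equation}
Indeed, by \eqref{eq:leib} the functions $f*X^\beta\kappa(u,\cdot)$ are bounded in $\SC$ uniformly in $u$, and $\Op(\kappa)f(x)$ is the value of $(f*\kappa(u,\cdot))(x)$ at $u=x$.

\subsection{Dyadic decomposition}
Concentration at frequency $\lambda\ge1$ is measured with the operator $W_\lambda=(\Lambda/\lambda)^\nu+(\Lambda/\lambda)^{-\nu}\ge2$. For $k\in\SC$ and $\kappa\in S^{-\infty}$ put
\[
\|k\|_{\lambda,N}=\|W_\lambda^NC_kW_\lambda^N\|,\qquad
\NN_{\lambda,N}(\kappa)=\sup_{x\in G}\max_{[\alpha],[\beta]\le N}\lambda^{\rho[\alpha]-\delta[\beta]}\|y^\alpha X^\beta\kappa(x,\cdot)\|_{\lambda,N}.
\]
We regard $k\in\SC$ as a symbol independent of $x$. For fixed $\lambda$ the $\NN_{\lambda,N}$ define the topology of $S^{-\infty}$. The norms $\|\cdot\|_{\lambda,N}$ are submultiplicative under convolution, and the spectral theorem gives
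\begin{gather}
\sup_{|s|,|t|\le N\nu}\lambda^{s-t}\|k\|_{s\to t}\le\|k\|_{\lambda,N}\lesssim\max_{s,t\in\{\pm N\nu\}}\lambda^{s-t}\|k\|_{s\to t},\label{eq:equiv}\\
\NN_{2^j,N}(\kappa)\le2^{(2\nu+2)N|i-j|}\,\NN_{2^i,N}(\kappa).\label{eq:shift}
\end{gather}
Moreover,
\begin{equation}\label{eq:der}
\NN_{\lambda,N}(X_l\kappa)\lesssim\lambda^{\delta v_l}\NN_{\lambda,N'}(\kappa),\qquad
\NN_{\lambda,N}(Y_l\kappa)+\NN_{\lambda,N}(\tilde Y_l\kappa)\lesssim\lambda^{v_l}\NN_{\lambda,N'}(\kappa).
\end{equation}
For the second estimate write $y^\alpha Y_l\kappa=Y_l(y^\alpha\kappa)-(Y_ly^\alpha)\kappa$. The first term costs $\lambda^{v_l}$ by (R1) and \eqref{eq:equiv}. The second costs $\lambda^{\rho v_l}$, since $Y_ly^\alpha$ is zero or homogeneous of degree $[\alpha]-v_l$. The same applies to $\tilde Y_l$.

\begin{lemma}\label{lem:S0}
If $\eta\in\SC_0$ and $s,t\in\R$, then $\|\eta_{(\lambda)}\|_{s\to t}\lesssim\lambda^{t-s}$ for $\lambda\ge1$.
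\end{lemma}

\begin{proof}
For $s\le0\le t$ the bound holds for every Schwartz function, because $U_\lambda^{-1}\Lambda U_\lambda=(I+\lambda^\nu\RO)^{1/\nu}\le\lambda\Lambda$.

By the Euclidean Fourier transform, $\eta=\sum_j\partial_j\eta_j$ with $\eta_j\in\SC_0$. The space $\SC_0$ is stable under multiplication by polynomials. Hence $\eta$ is also of the form $\sum X_j\eta_j'$ and of the form $\sum\tilde X_j\eta''_j$, with $\eta'_j,\eta''_j\in\SC_0$. Iterating, we write $C_\eta$ as a finite sum of operators $X^\alpha C_kX^\beta$ with $k\in\SC$, $[\alpha]\ge-t$ and $[\beta]\ge s$. By (R1), such a term contributes at most a constant times
$\lambda^{-[\alpha]-[\beta]}\|k_{(\lambda)}\|_{s-[\beta]\to t+[\alpha]}\lesssim\lambda^{t-s}$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $m\in\R$.
\begin{itemize}
\item[(i)] Let $\eta\in\SC_0$ and $\lambda\ge1$, or let $\eta\in\SC$ and $\lambda=1$. For $\kappa\in S^m$ the symbols $\eta_{(\lambda)}*\kappa$ and $\kappa*\eta_{(\lambda)}$ lie in $S^{-\infty}$, and
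\[
\NN_{\lambda,N}(\eta_{(\lambda)}*\kappa)+\NN_{\lambda,N}(\kappa*\eta_{(\lambda)})\lesssim\lambda^m\|\kappa\|_{S^m,N'}.
\]
\item[(ii)] For every finite family $\kappa_j\in S^{-\infty}$, $j\ge0$,
\[
\Bigl\|\sum_j\kappa_j\Bigr\|_{S^m,N}\lesssim\max_j2^{-jm}\NN_{2^j,N'}(\kappa_j).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:leib}, $y^\alpha X^\beta(\eta_{(\lambda)}*\kappa)$ is a combination of the terms
\[
\lambda^{-[\alpha_1]}(y^{\alpha_1}\eta)_{(\lambda)}*(y^{\alpha_2}X^\beta\kappa),\qquad[\alpha_1]+[\alpha_2]=[\alpha].
\]
Put $d=m-\rho[\alpha_2]+\delta[\beta]$. Factoring through $H^{t+d}$ and using Lemma~\ref{lem:S0}, we bound the norm $\|\cdot\|_{s\to t}$ of this term by $C\lambda^{t-s+d-[\alpha_1]}\|\kappa\|_{S^m,N'}$. Since $d-[\alpha_1]\le m-\rho[\alpha]+\delta[\beta]$, the claim follows from \eqref{eq:equiv}. For $\kappa*\eta_{(\lambda)}$ one factors through $H^{s-d}$.

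(ii) Let $A$ be the maximum on the right. Put $k_j=y^\alpha X^\beta\kappa_j(x,\cdot)$ and $d=m-\rho[\alpha]+\delta[\beta]$. For large $N'$ and $f,f'\in\SC$,
\begin{align*}
|\la\Lambda^sC_{k_j}\Lambda^{-s-d}f,f'\ra|&\le A2^{jd}\,\|W_{2^j}^{-N'}\Lambda^{-s-d}f\|\,\|W_{2^j}^{-N'}\Lambda^sf'\|\\
&\le A\,\|W_{2^j}^{-1}f\|\,\|W_{2^j}^{-1}f'\| .
\end{align*}
As $\sum_jW_{2^j}^{-2}$ is bounded, we can sum over $j$ by the Cauchy--Schwarz inequality.
\end{proof}

Fix $\varphi\in C_c^\infty(\R)$ equal to $1$ near $0$. By (R3) there are $\psi^0,\eta^K\in\SC$, $K\in\mathbb N_0$, with $C_{\psi^0}=\varphi(\RO)$ and $C_{\eta^K}=\RO^{-K}(\varphi(\RO)-\varphi(2^\nu\RO))$. Since $\eta^K=\RO^l\eta^{K+l}$ for all $l$, we have $\eta^K\in\SC_0$. For $j\ge1$ put $\psi^j=\eta^0_{(2^j)}$. Then
\begin{equation}\label{eq:psi}
C_{\psi^j}=2^{-jK\nu}\,\RO^KC_{\eta^K_{(2^j)}}=2^{-jK\nu}\,C_{\eta^K_{(2^j)}}\RO^K\qquad(j\ge1),
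\end{equation}
and $\sum_{j\le J}C_{\psi^j}=\varphi(2^{-J\nu}\RO)$ tends strongly to $I$ on each $H^s$. By Lemma~\ref{lem:dyadic}, every $\kappa\in S^m$ therefore satisfies
\begin{equation}\label{eq:LP}
\kappa=\sum_{j\ge0}\psi^j*\kappa=\sum_{j\ge0}\kappa*\psi^j ,
\end{equation}
where the partial sums lie in $S^{-\infty}$, are bounded in $S^m$ in terms of $\kappa$, and converge in $S^{m+1}$.

This yields an \emph{extension principle}. Suppose that a linear map on $S^{-\infty}$ is bounded from the seminorms of $S^m$ to those of $S^{m+d}$, for every $m$. It sends the partial sums in \eqref{eq:LP} to a sequence which converges in $S^{m+d+1}$ and is bounded in $S^{m+d}$. The limit obeys the same bounds, so the map extends continuously to $S^m\to S^{m+d}$, consistently in $m$. The same holds for bilinear maps.

\subsection{Multipliers of associated kernels}
Let $\OO$ be the algebra of smooth functions on $G$ each of whose derivatives has polynomial growth. A family is \emph{bounded in $\OO$} if these bounds are uniform over the family. We put $|h|_M=\max_{|\alpha|\le M}\sup_y\la y\ra^M|\partial^\alpha h(y)|$.

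\begin{lemma}\label{lem:mult}
Let $0\le\gamma<1$ and $N\in\mathbb N_0$. There are $M$ and $N'$ such that
\[
\|(h\circ D_{\lambda^\gamma})\,k\|_{\lambda,N}\lesssim|h|_M\,\|k\|_{\lambda,N'}
\]
uniformly in $\lambda\ge1$, $k\in\SC$ and $h\in\OO$ with $|h|_M<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the case $\gamma=0$, with $N'=N$.} By a cut-off we may assume $h\in C_c^\infty$. Put $\ell=N\nu$ and $u^g(x)=u(gx)$. We claim that for $u\in C_c^\ell$, $f\in\SC$ and $s=\pm\ell$,
\begin{equation}\label{eq:loc}
\int_G\|u^gf\|_{H^s}^2\,dg\lesssim\|f\|^2_{H^s}\sum_{[\alpha]\le\ell}\|X^\alpha u\|^2 .
\end{equation}
For $s=\ell$, the function $\Lambda^\ell(u^gf)=(I+\RO)^N(u^gf)$ is a combination of terms $(X^\alpha u)^gX^\beta f$ with $[\alpha]+[\beta]\le\ell$. For $s=-\ell$, write $f=(I+\RO)^Nf_0$; then $u^gf$ is a combination of terms $X^\beta((X^\alpha u)^gf_0)$ with $[\alpha]+[\beta]\le\ell$. In both cases \eqref{eq:loc} follows from (R1) and the identity $\int\|u^gf\|^2dg=\|u\|^2\|f\|^2$.

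The Dirac mass is a finite sum of derivatives of functions in $C_c^\ell$. Hence there are finitely many $u_\beta\in C_c^\ell$ such that $F(e_G)=\sum_\beta\int u_\beta\,\tilde X^\beta F$ for all smooth $F$. Apply this to $F(g)=h(gz^{-1}x)$ and replace $g$ by $gz$. With $h_\beta=\tilde X^\beta h$ we obtain
\[
h(z^{-1}x)=\sum_\beta\int_G h_\beta(gx)\,u_\beta(gz)\,dg,
\]
and therefore
\[
\la C_{hk}f,f'\ra=\sum_\beta\int_G\bigl\la C_k(u_\beta^gf),\overline{h_\beta^g}f'\bigr\ra\,dg .
\]
The Cauchy--Schwarz inequality and \eqref{eq:loc} give $\|hk\|_{s\to t}\lesssim|h|_M\|k\|_{s\to t}$ for $s,t\in\{\pm\ell\}$. Now use \eqref{eq:equiv}.

\emph{Step 2: rescaling.} Let $\mu=\lambda^\gamma$ and $\mathsf w(t)=t+1/t$. The operators $V=U_\mu^{-1}W_\lambda U_\mu$ and $W_{\lambda/\mu}$ are functions of $\RO$. At the spectral value $r\ge0$ they equal $\mathsf w(t)$ and $\mathsf w(t')$, where
\[
t=\lambda^{-\nu}(1+\mu^\nu r),\qquad t'=\lambda^{-\nu}(\mu^\nu+\mu^\nu r).
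\]
If $r\ge1$, then $t\le t'\le2t$. If $r<1$, then $\lambda^{-\nu}\le t\le t'\le2\lambda^{-\nu(1-\gamma)}$. In both cases
\begin{equation}\label{eq:w}
\mathsf w(t')\lesssim\mathsf w(t)\lesssim\mathsf w(t')^{1/(1-\gamma)}.
\end{equation}
Write $k=k'_{(\mu)}$ and take $N'\ge N/(1-\gamma)$. By \eqref{eq:w} and Step 1 at frequency $\lambda/\mu$,
\begin{align*}
\|(h\circ D_\mu)k\|_{\lambda,N}=\|V^NC_{hk'}V^N\|&\lesssim\|hk'\|_{\lambda/\mu,N'}\\
&\lesssim|h|_M\|k'\|_{\lambda/\mu,N'}\lesssim|h|_M\|k\|_{\lambda,N'}.\qedhere
\end{align*}
\end{proof}

For $r\ge0$ let $\OO^r$ be the set of $h\in\OO$ with $h(y)=O(|y|^r)$ as $y\to e_G$. By Taylor's formula, this holds if and only if $\partial^\alpha h(e_G)=0$ for $[\alpha]<r$, and if and only if $h$ is a finite sum
\begin{equation}\label{eq:Or}
h=\sum_{[\alpha]\ge r}y^\alpha h_\alpha,\qquad h_\alpha\in\OO .
\end{equation}
In that case the family $\mu^rh\circ D_{1/\mu}$, $\mu\ge1$, is bounded in $\OO$. As $\mu\to\infty$ it converges locally uniformly to $\sum_{[\alpha]=r}\partial^\alpha h(e_G)y^\alpha/\alpha!$.

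\begin{lemma}\label{lem:Or}
If $h\in\OO^r$, then $\NN_{\lambda,N}(h(y)\kappa)\lesssim\lambda^{-\rho r}\NN_{\lambda,N'}(\kappa)$. Consequently, multiplication by $h(y)$ is continuous from $S^m$ to $S^{m-\rho r}$.
\end{lemma}

\begin{proof}
Let $M$ be given by Lemma~\ref{lem:mult} for $\gamma=0$. Dividing $h_\alpha$ by a large power of the polynomial $\la y\ra^2$ and multiplying $y^\alpha$ by it, we can arrange that $|h_\alpha|_M<\infty$ in \eqref{eq:Or}. The estimate then follows from Lemma~\ref{lem:mult}. The continuity follows from \eqref{eq:LP} and Lemma~\ref{lem:dyadic}.
\end{proof}

\begin{remark}\label{rem:onesided}
In \cite{FRR} only the seminorms \eqref{eq:S} with $s=0$ are displayed, and \cite[Thm.~5.5.20]{FR} is quoted for their equivalence with the original definition. We do not use this equivalence, and for $\rho<1$ it can fail. On the Heisenberg group, with $[X_1,X_2]=X_3$, let $k_j(y)=\psi^j(y\exp(-2^{-j\rho}X_2))$. By \eqref{eq:leib} and Lemma~\ref{lem:S0}, the seminorms of $k_j$ with $m=s=0$ are bounded in $j$. On the other hand,
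\[
\|X_1k_j\|_{1\to0}=\|(X_1-2^{-j\rho}X_3)\psi^j\|_{1\to0}\ge c\,2^{j(1-\rho)}-C .
\]
So even composition with $X_1$ is discontinuous for the reduced family of seminorms. A composition theorem has to be read with the original definition \eqref{eq:S}.
\end{remark}

\section{Symbolic calculus}\label{sec:calculus}

\subsection{Admissible quantizing functions}

\begin{lemma}
A smooth map $\tau$ satisfies {\rm(CV)} if and only if its coordinates $\tau_j$ belong to $\OO$.
\end{lemma}

\begin{proof}
If $\tau_j\in\OO$, then the change of variables in (CV) and its inverse have coordinates all of whose derivatives grow polynomially. This gives (CV).

Conversely, (CV) implies $F(x\tau(y)^{-1})h(y)\in\SC(G\times G)$ for all $F,h\in\SC$. Choose $F$ with integral $1$ and all other moments zero. Then $\int x_jF(x\tau(y)^{-1})\,dx=\tau_j(y)$, so $\tau_jh\in\SC$. Thus $\tau_j$ is a multiplier of $\SC$, which means $\tau_j\in\OO$.
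\end{proof}

From now on $\tau$ satisfies (CV). Then \eqref{eq:Op} defines an operator $\SC\to\SC'$ for every $\kappa\in\SC'(G\times G)$, and this operator determines $\kappa$.

For $\theta>0$ let $\MM^\theta$ be the set of maps $\omega:G\to G$ with $\omega_j\in\OO^{\theta v_j}$ for all $j$. Equivalently, $\omega_j\in\OO$ and $|\omega(y)|=O(|y|^\theta)$ near $e_G$. This set is a group under pointwise multiplication, and $\omega^{-1}$ will always denote the pointwise inverse. If $b$ is a homogeneous polynomial of degree $d$, then $b\circ\omega\in\OO^{\theta d}$. We write $\omega^t=D_t\circ\omega$ for $0\le t\le1$.

With $a=\tau(e_G)$, put
\[
\tau_L(y)=\tau(y)a^{-1},\qquad\tau_R(y)=\tau(y)y^{-1}a^{-1},\qquad\iota(y)=aya^{-1}=\tau_R(y)^{-1}\tau_L(y).
\]
Condition \eqref{eq:theta} says that $\tau_L,\tau_R\in\MM^\theta$. Hence
\begin{equation}\label{eq:jet}
\theta(\tau)=\min\bigl\{[\alpha]/v_j:\ \partial^\alpha(\tau_L)_j(e_G)\ne0\ \text{ or }\ \partial^\alpha(\tau_R)_j(e_G)\ne0\bigr\}.
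\end{equation}
Both maps fix $e_G$, and $(\tau_L)_1-(\tau_R)_1=y_1$. So $v_1/v_n\le\theta(\tau)\le1$. The map $\iota$ is linear and belongs to $\MM^{\theta(\tau)}$, whence
\begin{equation}\label{eq:Ada}
\mathrm{Ad}(a)X_l\in\operatorname{span}\{X_j:\ \theta(\tau)\,v_j\le v_l\}.
\end{equation}

\begin{example}\label{ex:theta}
If $\tau$ is polynomial and commutes with the dilations, then $a=e_G$ and $\theta(\tau)=1$. On $\R^n$ with isotropic dilations, $\theta(\tau)=1$ for every $\tau$. On any $G$, the map $\tau(y)=\exp(y_1X_n)$ has the least possible exponent $v_1/v_n$. The map $\tau(y)=\exp(\frac12\log y+y_1^2X_n)$ satisfies the symmetry condition $\tau(y)=\tau(y^{-1})y$ and has exponent $\min\{1,2v_1/v_n\}$. Thus symmetry alone does not guarantee the range \eqref{eq:H}.
\end{example}

\begin{assumptions}\label{ass}
In the rest of this section $\theta=\theta(\tau)$, and condition (a) of Theorem~\ref{thm:main} holds. We put
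\[
\gamma=\delta/\theta,\qquad\varepsilon=\theta\rho-\delta,
\]
so that $\gamma\le\rho$, $\gamma<1$ and $\varepsilon\ge0$.
\end{assumptions}

\subsection{The estimate at a single frequency}
All operations of the calculus are built from
\[
T_\omega\kappa(x,y)=\kappa(x\omega(y),y),\qquad
B_\omega(\kappa_1,\kappa_2)(x,y)=\int_G\kappa_1(x,w)\,\kappa_2(x\omega(w),yw^{-1})\,dw .
\]
If the coordinates of $\omega$ lie in $\OO$, then $T_\omega$ is continuous on $\SC'(G\times G)$. By \eqref{eq:Ad} and the chain rule, both operations are continuous on $S^{-\infty}$.

\begin{proposition}\label{prop:key}
Let $\omega\in\MM^\theta$. Uniformly in $0\le t\le1$,
\[
\NN_{\lambda,N}(T_{\omega^t}\kappa_2)\lesssim\NN_{\lambda,N'}(\kappa_2),\qquad
\NN_{\lambda,N}(B_{\omega^t}(\kappa_1,\kappa_2))\lesssim\NN_{\lambda,N'}(\kappa_1)\,\NN_{\lambda,N'}(\kappa_2).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\alpha=\beta=0$.} By \eqref{eq:Ad},
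\[
y^\alpha X^\beta T_{\omega^t}\kappa_2=\sum_{\beta'}t^{[\beta']-[\beta]}\,T_{\omega^t}\bigl((b_{\beta\beta'}\circ\omega)\,y^\alpha X^{\beta'}\kappa_2\bigr).
\]
By Lemma~\ref{lem:Or} and \eqref{eq:der}, each seminorm $\NN_{\lambda,N}$ of the argument on the right is bounded by $\NN_{\lambda,N'}(\kappa_2)$ times
\[
C\lambda^{-\rho[\alpha]+\delta[\beta']-\rho\theta([\beta']-[\beta])}\le C\lambda^{-\rho[\alpha]+\delta[\beta]}.
\]
Here we used $\delta\le\theta\rho$. Similarly, $y^\alpha X^\beta B_{\omega^t}(\kappa_1,\kappa_2)$ is a combination, with bounded coefficients, of the terms
\[
B_{\omega^t}\bigl((b_{\beta_2\beta'}\circ\omega)\,y^{\alpha_1}X^{\beta_1}\kappa_1,\ y^{\alpha_2}X^{\beta'}\kappa_2\bigr)
\]
with $[\alpha_1]+[\alpha_2]=[\alpha]$ and $[\beta_1]+[\beta_2]=[\beta]$. The two arguments together again produce at most the factor $C\lambda^{-\rho[\alpha]+\delta[\beta]}$. It is therefore enough to bound the norms $\|\cdot\|_{\lambda,N}$ of $T_{\omega^t}\kappa_2(x,\cdot)$ and $B_{\omega^t}(\kappa_1,\kappa_2)(x,\cdot)$, uniformly in $x$.

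\emph{Step 2: separation of variables.} Fix $x$ and let $\mu=\lambda^\gamma$, so that $\mu^\theta=\lambda^\delta$ and $\mu\le\lambda^\rho$. Let $M$ and $N_1$ be the integers which Lemma~\ref{lem:mult} assigns to $\gamma$ and $N$. Put
\[
\Omega=D_{\mu^\theta}\circ\omega^t\circ D_{1/\mu},\qquad F(u,z)=\kappa_2(xD_{\lambda^{-\delta}}u,z).
\]
Then $\kappa_2(x\omega^t(w),z)=F(\Omega(D_\mu w),z)$. The coordinates of $\Omega$ are bounded in $\OO$, uniformly in $\lambda$ and $t$. Moreover, for all $u$, $\beta$ and $N_2$,
\[
\NN_{\lambda,N_2}(X_u^\beta F(u,\cdot))\le\NN_{\lambda,N_2+[\beta]}(\kappa_2).
\]
The Euclidean derivatives of $F$ in $u$ obey the same bounds, up to polynomial factors in $u$. Choose $K$ large, depending only on $M$, and set
\[
F_\xi(z)=(2\pi)^{-n}\int_{\R^n}e^{-\ii u\cdot\xi}\la u\ra^{-2K}F(u,z)\,du,\qquad h_\xi=e^{\ii\xi\cdot\Omega}\la\Omega\ra^{2K}.
\]
Integrating by parts up to $M+n+1$ times, we find for every $N_2$ an $N'$ with
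\begin{equation}\label{eq:Fxi}
\NN_{\lambda,N_2}(F_\xi)\lesssim\la\xi\ra^{-M-n-1}\NN_{\lambda,N'}(\kappa_2).
\end{equation}
Next, there is a $K'$, independent of $\lambda,t,\xi$, such that $|\la y\ra^{-2K'}h_\xi|_M\lesssim\la\xi\ra^M$. By Lemma~\ref{lem:mult} and $\mu\le\lambda^\rho$, there is thus an $N_2\ge N$ such that for all $k\in\SC$
\begin{equation}\label{eq:hxi}
\|(h_\xi\circ D_\mu)k\|_{\lambda,N}\lesssim\la\xi\ra^M\|\la D_\mu y\ra^{2K'}k\|_{\lambda,N_1}\lesssim\la\xi\ra^M\NN_{\lambda,N_2}(k).
\end{equation}
Fourier inversion in $u$ gives
\begin{align*}
T_{\omega^t}\kappa_2(x,\cdot)&=\int_{\R^n}(h_\xi\circ D_\mu)\,F_\xi\,d\xi,\\
B_{\omega^t}(\kappa_1,\kappa_2)(x,\cdot)&=\int_{\R^n}F_\xi*\bigl((h_\xi\circ D_\mu)\,\kappa_1(x,\cdot)\bigr)\,d\xi .
\end{align*}
Both integrals converge absolutely in $L^1(G)$, so we may take $\|\cdot\|_{\lambda,N}$ under the integral sign. By \eqref{eq:Fxi}, \eqref{eq:hxi} and submultiplicativity, the norms of the integrands are at most $C\la\xi\ra^{-n-1}$ times the required quantities.
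\end{proof}

\subsection{Change of quantization}

\begin{theorem}\label{thm:change}
Let $\omega\in\MM^\theta$ and $m\in\R$. The maps $T_{\omega^t}$, $0\le t\le1$, form an equicontinuous family of automorphisms of $S^m$. For $\kappa\in S^m$ and $M\in\mathbb N_0$,
\begin{equation}\label{eq:expT}
T_\omega\kappa-\sum_{[\beta]\le M}q_\beta(\omega(y))\,X^\beta\kappa\in S^{m-\varepsilon(M+1)},
\end{equation}
with continuous dependence on $\kappa$.
\end{theorem}

\begin{proof}
For $\kappa\in S^{-\infty}$ we have $T_{\omega^t}\kappa=\sum_jT_{\omega^t}(\psi^j*\kappa)$. Lemma~\ref{lem:dyadic} and Proposition~\ref{prop:key} give $\|T_{\omega^t}\kappa\|_{S^m,N}\lesssim\|\kappa\|_{S^m,N'}$. The extension principle carries this over to $S^m$. The inverse of $T_\omega$ is $T_{\omega^{-1}}$.

For $\kappa\in S^{-\infty}$, formula \eqref{eq:euler} yields
\begin{equation}\label{eq:dT}
\partial_tT_{\omega^t}\kappa=\sum_jt^{v_j-1}\,T_{\omega^t}\bigl((r_j\circ\omega)X_j\kappa\bigr).
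\end{equation}
By Lemma~\ref{lem:Or}, the operator $(r_j\circ\omega)X_j$ lowers the order by $\varepsilon v_j\ge\varepsilon$. Hence $\partial_t^lT_{\omega^t}$ is bounded from the seminorms of $S^m$ to those of $S^{m-\varepsilon l}$, uniformly in $t$. By \eqref{eq:taylor}, the left side of \eqref{eq:expT} equals $\frac1{M!}\int_0^1(1-t)^M\partial_t^{M+1}T_{\omega^t}\kappa\,dt$. The extension principle finishes the proof.
\end{proof}

\begin{corollary}\label{cor:KN}
We have $\Op^\tau(\kappa)=\Op(T_{\tau^{-1}}\kappa)$, and $T_{\tau^{-1}}$ is continuous from $S^m_{\rho,\delta}$ to $S^m_{\rho,\gamma}$. If $a$ is central, it is an automorphism of $S^m_{\rho,\delta}$. In all cases $(\kappa,f)\mapsto\Op^\tau(\kappa)f$ is continuous from $S^m\times\SC$ to $\SC$.
\end{corollary}

\begin{proof}
The first identity is \eqref{eq:Op}, and $T_{\tau^{-1}}\kappa(x,y)=(T_{\tau_L^{-1}}\kappa)(xa^{-1},y)$. The translation by $a^{-1}$ replaces $X_l$ by $\mathrm{Ad}(a)X_l$. By \eqref{eq:Ada}, this derivative raises the order by at most $\gamma v_l$, and it equals $X_l$ if $a$ is central. Now apply Theorem~\ref{thm:change} and \eqref{eq:onS}.
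\end{proof}

\subsection{The symbol of the adjoint}
Put $\tau^*(y)=\tau(y^{-1})y$. Interchanging the variables of the integral kernel in \eqref{eq:Op} and conjugating gives, for any $\rho$ and $\delta$,
\begin{equation}\label{eq:adj}
\Op^\tau(\kappa)^*=\Op^{\tau^*}(\kappa^*).
\end{equation}

\begin{theorem}\label{thm:adj}
Let $\omega(y)=\tau(y)y^{-1}\tau(y^{-1})^{-1}$. For $\kappa\in S^m$ we have $\Op^\tau(\kappa)^*=\Op^\tau(T_\omega\kappa^*)$. The symbol $T_\omega\kappa^*$ lies in $S^m$, depends continuously on $\kappa$, and has the expansion \eqref{eq:expT} with $\kappa^*$ in place of $\kappa$. It equals $\kappa^*$ if $\tau=\tau^*$.
\end{theorem}

\begin{proof}
The identity follows from \eqref{eq:adj}, because $\tau(y)^{-1}\omega(y)=\tau^*(y)^{-1}$. Since $\omega(y)=\tau_R(y)\tau_L(y^{-1})^{-1}$, we have $\omega\in\MM^\theta$, and Theorem~\ref{thm:change} applies.
\end{proof}

\subsection{The composition of symbols}
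Let $\kappa_1,\kappa_2\in S^{-\infty}$. For any $\tau$ satisfying (CV), applying \eqref{eq:Op} twice shows, as in \cite[\S4.4]{FRR}, that $\Op^\tau(\kappa_1)\Op^\tau(\kappa_2)=\Op^\tau(\kappa_1\circ_\tau\kappa_2)$, where
\begin{equation}\label{eq:comp}
(\kappa_1\circ_\tau\kappa_2)(x,y)=\int_G\kappa_1(xp_1,w)\,\kappa_2(xp_2,z)\,dw .
\end{equation}
Here $z=yw^{-1}$ and
\begin{equation}\label{eq:p}
\begin{aligned}
p_1&=\tau(y)\tau(w)^{-1}=\tau_L(y)\tau_L(w)^{-1},\\
p_2&=\tau(y)w^{-1}\tau(z)^{-1}=\tau_L(y)\iota(w)^{-1}\tau_L(z)^{-1}.
\end{aligned}
\end{equation}
The terms of the expansion will be
\[
\Pi_l(\kappa_1,\kappa_2)(x,y)=\sum_{[\alpha]+[\beta]=l}\int_Gq_\alpha(p_1)\,q_\beta(p_2)\,X^\alpha\kappa_1(x,w)\,X^\beta\kappa_2(x,z)\,dw .
\]

\begin{theorem}\label{thm:comp}
Let $m_1,m_2\in\R$. The maps $\circ_\tau$ and $\Pi_l$ extend to continuous bilinear maps from $S^{m_1}\times S^{m_2}$ to $S^{m_1+m_2}$ and to $S^{m_1+m_2-\varepsilon l}$, respectively. We have $\Op^\tau(\kappa_1)\Op^\tau(\kappa_2)=\Op^\tau(\kappa_1\circ_\tau\kappa_2)$, and for every $M\in\mathbb N_0$
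\begin{equation}\label{eq:expC}
\kappa_1\circ_\tau\kappa_2-\sum_{l\le M}\Pi_l(\kappa_1,\kappa_2)\in S^{m_1+m_2-\varepsilon(M+1)},
\end{equation}
with continuous dependence on $(\kappa_1,\kappa_2)$.
\end{theorem}

We first control the interaction of different frequencies. This uses the fact that $\iota$ is a homomorphism.

\begin{lemma}\label{lem:B}
Let $B_t=B_{(\iota^{-1})^t}$. Uniformly in $0\le t\le1$ and $\kappa_1,\kappa_2\in S^{-\infty}$,
\[
\|B_t(\kappa_1,\kappa_2)\|_{S^{m_1+m_2},N}\lesssim\|\kappa_1\|_{S^{m_1},N'}\|\kappa_2\|_{S^{m_2},N'} .
\]
\end{lemma}

\begin{proof}
Let $Z_l=D_t\,\mathrm{Ad}(a)X_l$, acting in $x$. Since $\iota^t$ is a homomorphism,
\[
\iota^t(\exp(sX_l)w)^{-1}=\iota^t(w)^{-1}\exp(-sZ_l).
\]
Replace $w$ by $\exp(sX_l)w$ in the integral defining $B_t$ and differentiate at $s=0$. This gives
\begin{equation}\label{eq:ibp}
B_t(\tilde Y_l\kappa',\kappa'')=B_t(\kappa',Y_l\kappa'')+B_t(\kappa',Z_l\kappa''),\qquad\kappa',\kappa''\in S^{-\infty}.
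\end{equation}
By \eqref{eq:Ada} and \eqref{eq:der},
\begin{equation}\label{eq:Z}
\NN_{\lambda,N}(Z_l\kappa'')\lesssim\lambda^{\gamma v_l}\NN_{\lambda,N'}(\kappa'').
\end{equation}
Fix $N$. By Proposition~\ref{prop:key} and \eqref{eq:shift}, there are $A$ and $N_1$ such that for all $i,j\ge0$
\begin{equation}\label{eq:crude}
\NN_{2^j,N}(B_t(\kappa',\kappa''))\lesssim2^{A|i-j|}\,\NN_{2^i,N_1}(\kappa')\,\NN_{2^j,N_1}(\kappa'').
\end{equation}
Put $\kappa_1^i=\psi^i*\kappa_1$ and $\kappa_2^j=\kappa_2*\psi^j$. We claim that for every $K\in\mathbb N$ there is an $N'$ such that, with the same $A$,
\begin{equation}\label{eq:off}
\NN_{2^j,N}(B_t(\kappa_1^i,\kappa_2^j))\lesssim2^{(A-(1-\gamma)K\nu)|i-j|}\,2^{im_1+jm_2}\|\kappa_1\|_{S^{m_1},N'}\|\kappa_2\|_{S^{m_2},N'}.
\end{equation}
For $i=j$ this follows from \eqref{eq:crude} and Lemma~\ref{lem:dyadic}(i).

Let $i>j$. By \eqref{eq:psi}, $\kappa_1^i$ is $2^{-iK\nu}$ times a fixed combination of products of the $\tilde Y_l$, of total weight $K\nu$, applied to $\eta^K_{(2^i)}*\kappa_1$. By \eqref{eq:ibp}, each $\tilde Y_l$ can be moved to the second argument, where it becomes $Y_l+Z_l$. There it costs $2^{jv_l}$, by \eqref{eq:der} and \eqref{eq:Z}. Applying \eqref{eq:crude} and Lemma~\ref{lem:dyadic}(i) afterwards, we gain the factor $2^{-(i-j)K\nu}$.

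Let $j>i$. Now $\kappa_2^j$ is $2^{-jK\nu}$ times a fixed combination of products of the $Y_l$, of total weight $K\nu$, applied to $\kappa_2*\eta^K_{(2^j)}$. The $Y$'s commute with the $Z$'s. So by \eqref{eq:ibp} each $Y_l$ can be replaced either by $\tilde Y_l$ on the first argument, at the cost $2^{iv_l}$, or by $-Z_l$ on the second, at the cost $2^{j\gamma v_l}$. Both costs are at most $2^{jv_l}2^{-(1-\gamma)(j-i)v_l}$. Applying \eqref{eq:crude} and Lemma~\ref{lem:dyadic}(i) afterwards, we gain the factor $2^{-(1-\gamma)(j-i)K\nu}$. This proves \eqref{eq:off}.

Since $\gamma<1$, we can choose $K$ with $(1-\gamma)K\nu>A+|m_1|$. Summing over $i$ gives
\[
\NN_{2^j,N}(B_t(\kappa_1,\kappa_2^j))\lesssim2^{j(m_1+m_2)}\|\kappa_1\|_{S^{m_1},N'}\|\kappa_2\|_{S^{m_2},N'}.
\]
As $N$ was arbitrary, Lemma~\ref{lem:dyadic}(ii) allows us to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
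For $\kappa_1,\kappa_2\in S^{-\infty}$ put
\[
K_t=T_{\tau_L^t}\,B_t\bigl(T_{(\tau_L^{-1})^t}\kappa_1,\ T_{(\tau_L^{-1})^t}\kappa_2\bigr).
\]
Since $D_t$ is a homomorphism, \eqref{eq:p} shows that
\[
K_t(x,y)=\int_G\kappa_1(xD_tp_1,w)\,\kappa_2(xD_tp_2,z)\,dw .
\]
Thus $K_1=\kappa_1\circ_\tau\kappa_2$. By \eqref{eq:taylor}, $\frac1{l!}\partial_t^lK_t|_{t=0}=\Pi_l(\kappa_1,\kappa_2)$.

We now differentiate the first expression for $K_t$; differentiation under the integral sign is allowed since $\kappa_1,\kappa_2\in S^{-\infty}$. A derivative falls either on one of the three operators $T$, where \eqref{eq:dT} applies, or on $B_t$, where \eqref{eq:euler} gives
\[
\partial_tB_t(\kappa',\kappa'')=\sum_jt^{v_j-1}B_t\bigl((r_j\circ\iota^{-1})\kappa',X_j\kappa''\bigr).
\]
In each case Lemma~\ref{lem:Or} shows that the total order drops by at least $\varepsilon$. By Theorem~\ref{thm:change} and Lemma~\ref{lem:B}, we obtain for every $l\ge0$
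\[
\sup_{0\le t\le1}\|\partial_t^lK_t\|_{S^{m_1+m_2-\varepsilon l},N}\lesssim\|\kappa_1\|_{S^{m_1},N'}\|\kappa_2\|_{S^{m_2},N'}.
\]
Taylor's formula in $t$ now gives all the asserted bounds for symbols in $S^{-\infty}$, and the extension principle gives them in general. The operator identity passes to the limit by the last statement of Corollary~\ref{cor:KN}.
\end{proof}

\begin{example}\label{ex:HP}
Let $\tau$ be polynomial and commute with the dilations. Then $\theta=1$ and $\varepsilon=\rho-\delta$. The functions $q_\alpha(p_1)$ and $q_\beta(p_2)$ are homogeneous polynomials in $(z,w)$, so
\begin{align*}
q_\alpha(p_1)&=\sum_{[\alpha_1]+[\alpha_2]=[\alpha]}c_{\alpha_1\alpha_2}\,\tilde q_{\alpha_1}(z)\tilde q_{\alpha_2}(w),\\
q_\beta(p_2)&=\sum_{[\beta_1]+[\beta_2]=[\beta]}c'_{\beta_1\beta_2}\,\tilde q_{\beta_1}(w)\tilde q_{\beta_2}(z),
\end{align*}
with coefficients that also depend on $\alpha$ and $\beta$. In terms of symbols,
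\[
\Pi_l(\sigma_1,\sigma_2)=\sum_{[\alpha]+[\beta]=l}\ \sum_{\substack{[\alpha_1]+[\alpha_2]=[\alpha]\\ [\beta_1]+[\beta_2]=[\beta]}}c_{\alpha_1\alpha_2}c'_{\beta_1\beta_2}\,(\Delta^{\alpha_2}\Delta^{\beta_1}X^\alpha\sigma_1)(\Delta^{\beta_2}\Delta^{\alpha_1}X^\beta\sigma_2).
\]
Thus \eqref{eq:expC} is the composition formula of \cite{FRR}, now valid for all $\delta<\rho$. In the same way, \eqref{eq:expT} with $\omega=\tau^{\pm1}$ and Theorem~\ref{thm:adj} give their expansions for the change of quantization and for the adjoint. Together with Theorem~\ref{thm:main} and Corollary~\ref{cor:KN}, this proves Corollary~\ref{cor:main}.
\end{example}

\section{Sharpness of the range}\label{sec:sharp}

We now drop Assumptions~\ref{ass} and prove that each of (c) and (d) implies (a). If (a) fails, then either $\rho<1$ and $\delta>\theta\rho$, or $\rho=1$ and $\delta\ge\theta$. We treat these two cases after a common reduction.

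\subsection{Reduction and blow-up}
Assume (c). For $f\in\SC$, the map $S^{m_2}\to\SC$, $\kappa_2\mapsto\Op^\tau(\kappa_2)f$, has closed graph and so is continuous. Hence $\la\Op^\tau(\kappa_1)\Op^\tau(\kappa_2)f,f'\ra$ is separately continuous in $\kappa_1$ and $\kappa_2$. By the closed graph theorem, the symbol of the product is separately continuous as well. On Fr\'echet spaces this implies joint continuity, so
\begin{equation}\label{eq:nc}
\|\kappa_1\circ_\tau\kappa_2\|_{S^{m_1+m_2},N}\lesssim\|\kappa_1\|_{S^{m_1},N'}\|\kappa_2\|_{S^{m_2},N'},\qquad\kappa_1,\kappa_2\in S^{-\infty}.
\end{equation}
Likewise, (d) implies that for some $N$
\begin{equation}\label{eq:nd}
\|\Op^\tau(\kappa)\|\lesssim\|\kappa\|_{S^0,N},\qquad\kappa\in S^{-\infty}.
\end{equation}
By \eqref{eq:adj}, each of these estimates is inherited by $\tau^*$, with $m_1$ and $m_2$ exchanged. Moreover, $(\tau^*)_L(y)=\tau_R(y^{-1})$ and $(\tau^*)_R(y)=\tau_L(y^{-1})$. Replacing $\tau$ by $\tau^*$ if necessary, we may therefore assume that the minimum in \eqref{eq:jet} is attained by $\tau_L$.

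By the remarks after \eqref{eq:Or}, the maps
\[
P_\mu=D_{\mu^\theta}\circ\tau_L\circ D_{1/\mu},\qquad E_\mu=D_{\mu^\theta}\circ\iota\circ D_{1/\mu}
\]
converge locally uniformly, as $\mu\to\infty$, to polynomial maps $P$ and $E$. We have $P(e_G)=e_G$, and \emph{$P$ is not constant}. For $\kappa\in S^{-\infty}$ we write
\[
\kappa^{[\mu]}(x,y)=\mu^Q\kappa(D_{\mu^\theta}x,D_\mu y).
\]

\subsection{The case \texorpdfstring{$\rho<1$}{rho<1}}

\begin{lemma}\label{lem:osc}
Let $\phi\in C_c^\infty(G)$ and $k_{s,x}(y)=e^{\ii s\la xP(y)\ra^2}\phi(y)$. Then $\|k_{s,x}\|_\op\to0$ as $s\to\infty$, locally uniformly in $x$.
\end{lemma}

\begin{proof}
Let $s_l\to\infty$ and $x_l\to x$. Put $k_l=k_{s_l,x_l}$, $F_l(y)=\la x_lP(y)\ra^2$ and $F(y)=\la xP(y)\ra^2$. We have $\|k_l\|_\op^2\le\|k_l^**k_l\|_{L^1}$ and
\begin{equation}\label{eq:TT}
(k_l^**k_l)(z)=\int_Ge^{\ii s_l(F_l(yz)-F_l(y))}\,\overline{\phi(y)}\,\phi(yz)\,dy .
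\end{equation}
The polynomial map $(y,z)\mapsto\nabla_y[F(yz)-F(y)]$ is not identically zero. Otherwise $F-F(e_G)$ would be a homomorphism $G\to\R$ that is bounded below, hence zero. Then $P$ would be bounded, hence constant.

So for almost every $z$, the critical points of $y\mapsto F(yz)-F(y)$ form a closed null set. Fix such a $z$, and use a smooth cut-off to remove from $\operatorname{supp}\phi$ a neighbourhood of this set of arbitrarily small measure. On the remainder the gradient of the phase in \eqref{eq:TT} is bounded below for large $l$, since $F_l\to F$ in $C^2_{\mathrm{loc}}$. One integration by parts shows that the remainder contributes $O(1/s_l)$. Hence \eqref{eq:TT} tends to $0$ almost everywhere, and in $L^1$ by dominated convergence.
\end{proof}

\begin{proposition}
If $\rho<1$ and $\delta>\theta\rho$, then both \eqref{eq:nc} and \eqref{eq:nd} fail.
\end{proposition}

\begin{proof}
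\emph{Step 1: test symbols.} Choose $\rho'\in(\rho,1)$ with $\theta\rho'<\delta$. Let $\lambda=2^j\to\infty$ and $\mu=\lambda^{\rho'}$. The function $\chi_\lambda(y)=\exp(\ii\lambda^{v_1}y_1)$ is a character of $G$. Take $\zeta\in\SC$ with $\int\zeta=1$ whose Euclidean Fourier transform is supported in the ball of radius $1/2$. Then $\eta=\chi_1\zeta\in\SC_0$, and $\zeta^\lambda:=\zeta_{(\lambda/\mu)}$ is an approximate identity. For $\kappa\in S^{-\infty}$ put
\begin{gather*}
\Sigma_\lambda\kappa=\eta_{(\lambda)}*(\chi_\lambda\kappa^{[\mu]})*\eta_{(\lambda)}=\chi_\lambda\cdot(\zeta^\lambda*\kappa*\zeta^\lambda)^{[\mu]},\\
\tn{\kappa}_N=\sup_x\max_{[\alpha]\le N}\|y^\alpha\kappa(x,\cdot)\|_\op .
\end{gather*}
The norm $\|\cdot\|_\op$ is unchanged by $k\mapsto k_{(\mu)}$ and by multiplication by characters. So \eqref{eq:leib} and Lemma~\ref{lem:S0}, applied to the first expression for $\Sigma_\lambda\kappa$, give for $[\alpha]\le N$
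\[
\lambda^{\rho[\alpha]-\delta[\beta]}\|y^\alpha X^\beta\Sigma_\lambda\kappa(x,\cdot)\|_{\lambda,N}\lesssim\lambda^{(\theta\rho'-\delta)[\beta]}\tn{X^\beta\kappa}_N .
\]
The right side tends to $0$ unless $\beta=0$. By Lemma~\ref{lem:dyadic}(ii), for every $m$,
\begin{equation}\label{eq:test}
\limsup_{\lambda\to\infty}\lambda^m\|\Sigma_\lambda\kappa\|_{S^m,N}\lesssim\tn{\kappa}_{N'} .
\end{equation}
No derivative in $x$ occurs on the right, and this is what we exploit.

\emph{Step 2: failure of \eqref{eq:nc}.} Let $g,k,k'\in C_c^\infty(G)$ and $\kappa(x,y)=g(x)k'(y)$. By \eqref{eq:comp}, $(\Sigma_\lambda\kappa\circ_\tau\Sigma_\lambda k)(e_G,\cdot)=\chi_\lambda\Phi^\lambda_{(\mu)}$, where
\[
\Phi^\lambda(y)=\int_Gg\bigl(P_\mu(y)P_\mu(w)^{-1}\bigr)\,(\zeta^\lambda*k'*\zeta^\lambda)(w)\,(\zeta^\lambda*k*\zeta^\lambda)(yw^{-1})\,dw .
\]
Both $\Phi^\lambda$ and $\zeta^\lambda*\Phi^\lambda$ converge in $L^1$ to
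\[
\Phi(y)=\int_Gg\bigl(P(y)P(w)^{-1}\bigr)\,k'(w)\,k(yw^{-1})\,dw .
\]
With $m=m_1+m_2$, Lemma~\ref{lem:S0} gives
\[
\|\zeta^\lambda*\Phi^\lambda\|_\op=\|\eta_{(\lambda)}*(\chi_\lambda\Phi^\lambda_{(\mu)})\|_\op\lesssim\lambda^m\|\Sigma_\lambda\kappa\circ_\tau\Sigma_\lambda k\|_{S^m,0}.
\]
If \eqref{eq:nc} holds, then \eqref{eq:test} yields $\|\Phi\|_\op\le C\|g\|_{L^\infty}\tn{k'}_N\tn{k}_N$, with $C$ and $N$ independent of $g,k,k'$. Let $k'\ge0$ have integral $1$ and support shrinking to $e_G$. Then $\tn{k'}_N\le1$ and $\Phi\to(g\circ P)k$ in $L^1$, so
\[
\|(g\circ P)\,k\|_\op\le C\|g\|_{L^\infty}\tn{k}_N .
\]
Take $0\ne\phi\in C_c^\infty$ and $k=e^{\ii s\la P\ra^2}\phi$. Choose $g$ with $|g|\le1$ and $g(x)=e^{-\ii s\la x\ra^2}$ on $P(\operatorname{supp}\phi)$. The left side equals $\|\phi\|_\op>0$. The right side tends to $0$ as $s\to\infty$, by Lemma~\ref{lem:osc} applied to the functions $y^\alpha\phi$. This is a contradiction.

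\emph{Step 3: failure of \eqref{eq:nd}.} The operator $V_\lambda f(x)=\chi_\lambda(x)\mu^{Q/2}f(D_\mu(a^{-1}x))$ is unitary. Let $\kappa\in C_c^\infty(G\times G)$ and $f\in C_c^\infty(G)$. Substituting $x=aD_{1/\mu}u$ in \eqref{eq:Op}, we get
\[
V_\lambda^{-1}\Op^\tau(\Sigma_\lambda\kappa)V_\lambda f(u)=\int_G(\zeta^\lambda*\kappa*\zeta^\lambda)\bigl(E_\mu(u)P_\mu(y)^{-1},y\bigr)f(uy^{-1})\,dy .
\]
Since $\int\sup_x|\zeta^\lambda*\kappa*\zeta^\lambda-\kappa|(x,y)\,dy\to0$, this converges pointwise to
\[
A_\kappa f(u)=\int_G\kappa\bigl(E(u)P(y)^{-1},y\bigr)f(uy^{-1})\,dy .
\]
If \eqref{eq:nd} holds, then \eqref{eq:test} and Fatou's lemma give $\|A_\kappa\|\le C\tn{\kappa}_N$. Take
\[
\kappa_s(x,y)=e^{\ii s\la xP(y)\ra^2}\phi(x)\phi(y),\qquad\phi\in C_c^\infty,\quad\phi(e_G)\ne0 .
\]
Then $A_{\kappa_s}f=e^{\ii s\la E\ra^2}A_{\kappa_0}f$, so $\|A_{\kappa_s}\|=\|A_{\kappa_0}\|>0$. But $\tn{\kappa_s}_N\to0$ by Lemma~\ref{lem:osc}, again a contradiction.
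\end{proof}

\subsection{The case \texorpdfstring{$\rho=1$}{rho=1}}
Here $\tau$ can move a symbol from high frequencies down to frequency zero. The second half of the next proof is a lacunary construction in the spirit of \cite{Ch}.

\begin{proposition}
If $\rho=1$ and $\delta\ge\theta$, then both \eqref{eq:nc} and \eqref{eq:nd} fail.
\end{proposition}

\begin{proof}
Choose $g\in C_c^\infty(G)$ such that $w\mapsto g(P(w)^{-1})$ is not constant. Being bounded, this function is not a polynomial, so it does not annihilate $\SC_0$. Hence there is an $\eta\in\SC_0$ for which
\[
H(u)=\int_Gg\bigl(uP(w)^{-1}\bigr)\eta(w)\,dw
\]
satisfies $H(e_G)\ne0$. The function $H$ is smooth and tends to $0$ at infinity. Put $\kappa(x,y)=g(x)\eta(y)$ and $\lambda=2^j$. Since $\theta\le\delta$, Lemma~\ref{lem:S0} gives
\begin{equation}\label{eq:atom}
\NN_{\lambda,N}(\kappa^{[\lambda]})\lesssim1 .
\end{equation}

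\emph{Step 1: failure of \eqref{eq:nc}.} Let $y_0=\exp X_1$, and take $\phi\in C_c^\infty$ with $\phi(y_0)=1$. Put $K_\lambda=\kappa^{[\lambda]}\circ_\tau\phi$. If \eqref{eq:nc} holds, then by \eqref{eq:atom} and Lemma~\ref{lem:dyadic}(ii) every seminorm of $K_\lambda$ in $S^{m_1+m_2}$ is $O(\lambda^{-m_1})$. Apply \eqref{eq:sup} to $y_1^lX^\beta K_\lambda(x,\cdot)$ with $l$ large. Since $y_1=1$ at $y_0$, we get
\[
\sup_x|X^\beta K_\lambda(x,y_0)|=O(\lambda^{-m_1})\qquad\text{for every }\beta .
\]
Now consider
\begin{align*}
H_\lambda(u)&=K_\lambda\bigl((D_{\lambda^{-\theta}}u)\,\tau_L(y_0)^{-1},y_0\bigr)\\
&=\int_Gg\bigl(uP_\lambda(w)^{-1}\bigr)\,\eta(w)\,\phi(y_0D_{1/\lambda}w^{-1})\,dw .
\end{align*}
By the first line and \eqref{eq:Ad}, $X_1^lH_\lambda=O(\lambda^{-m_1-\theta v_1l})$ uniformly, which tends to $0$ if $l$ is large. By the second line, $H_\lambda\to H$ pointwise and boundedly. Hence $X_1^lH=0$. So $s\mapsto H(\exp sX_1)$ is a polynomial vanishing at infinity, contrary to $H(e_G)\ne0$.

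\emph{Step 2: failure of \eqref{eq:nd}.} Let $S=\operatorname{supp}g$. For each $j$ choose a maximal family of points $x_{j,i}$ in the unit ball such that the sets $x_{j,i}D_{\lambda^{-\theta}}S$ are pairwise disjoint. The sets $x_{j,i}D_{\lambda^{-\theta}}(SS^{-1})$ cover the unit ball, so there are at least $c\lambda^{\theta Q}$ points. Put $\kappa_{j,i}(x,y)=\kappa^{[\lambda]}(x_{j,i}^{-1}x,y)$.

For fixed $j$ these symbols have disjoint supports in $x$. By \eqref{eq:atom} and Lemma~\ref{lem:dyadic}(ii), the sums $\sum_{j\le J}\sum_i\pm\kappa_{j,i}$ are therefore bounded in $S^0$, uniformly in $J$ and in the signs. If \eqref{eq:nd} holds, averaging over the signs gives
\begin{equation}\label{eq:sq}
\sum_{j}\sum_i\|\Op^\tau(\kappa_{j,i})f\|^2\lesssim\|f\|^2 .
\end{equation}
Take $f\in C_c^\infty$ equal to $1$ on $\{xx'ax'':|x|,|x'|,|x''|\le1\}$. At the point $x=x_{j,i}(D_{\lambda^{-\theta}}u)a$, with $|u|\le1$,
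\[
\Op^\tau(\kappa_{j,i})f(x)=\int_Gg\bigl(uP_\lambda(w)^{-1}\bigr)\,\eta(w)\,f(xD_{1/\lambda}w^{-1})\,dw .
\]
The last factor equals $1$ for $|w|\le\lambda$. So the integral tends to $H(u)$, uniformly in $i$ and in $|u|\le1$. It follows that $\|\Op^\tau(\kappa_{j,i})f\|^2\gtrsim\lambda^{-\theta Q}$ for large $j$. The inner sums in \eqref{eq:sq} are then bounded below by a positive constant, a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}

We conclude with continuity on function spaces, which contains the remaining implication (a)$\Rightarrow$(d). In view of Corollary~\ref{cor:KN}, the $L^2$-bound could be deduced from the Calder\'on--Vaillancourt theorem in \cite[\S5.7]{FR}. We include a short proof which uses only the seminorms \eqref{eq:S}.

\begin{theorem}
Let $\tau$ satisfy {\rm(CV)}, and let $\delta\le\theta(\tau)\rho$ and $\delta<\theta(\tau)$. For $\kappa\in S^m_{\rho,\delta}(G)$ and $s\in\R$, the operator $\Op^\tau(\kappa)$ is bounded from $H^{s+m}$ to $H^s$.
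\end{theorem}

\begin{proof}
By \cite[Prop.~5.3.4]{FR}, $\Lambda^s$ has an $x$-independent symbol in $S^s_{1,0}$, so it belongs to $\Psi^s_\tau$. By Theorem~\ref{thm:comp} we may therefore assume $m=s=0$.

\emph{Step 1.} We show that for some $N_0$ and all $\kappa\in S^{-\infty}$,
\begin{equation}\label{eq:00}
\|\Op(\kappa)\|\lesssim\max_{[\beta]\le N_0}\tn{X^\beta\kappa}_{N_0}.
\end{equation}
Let $d>Q$ be a common multiple of the weights, and put $\varpi(x)=1+\sum_jx_j^{2d/v_j}$. Then $1/\varpi\in L^2$, and $|x^\alpha|\lesssim\varpi$ for $[\alpha]\le2d$. By \eqref{eq:leib}, $\|\varpi C_kf\|\lesssim\tn{k}_{2d}\|\varpi f\|$. Applying this to $k^*$ and dualizing gives $\|\varpi^{-1}C_kf\|\lesssim\tn{k}_{2d}\|\varpi^{-1}f\|$. By left invariance the same holds with the weight $\varpi(u^{-1}\cdot)$, for any $u\in G$. The local Sobolev inequality in the variable $u$ yields
\[
|\Op(\kappa)f(x)|^2\lesssim\sum_{|\beta|\le n}\int_G\varpi(u^{-1}x)^{-2}\,\bigl|(f*X^\beta\kappa(u,\cdot))(x)\bigr|^2du .
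\]
Integrate in $x$, use the weighted bound, and then integrate in $u$. This gives \eqref{eq:00}.

\emph{Step 2.} Let $\gamma=\delta/\theta(\tau)$ and $\mu=\lambda^\gamma$. The operator $U_\mu^{-1}\Op(\kappa)U_\mu$ has the associated kernel $\mu^{-Q}\kappa(D_{1/\mu}x,D_{1/\mu}y)$. Hence \eqref{eq:00} gives $\|\Op(\kappa)\|\lesssim\NN_{\lambda,N_0}(\kappa)$, where the seminorm is that of type $(\gamma,\gamma)$. We apply this to the pieces $\psi^l*T_{\tau^{-1}}\kappa$, with $\lambda=2^l$. Since $S^m_{\rho,\gamma}\subseteq S^m_{\gamma,\gamma}$, Corollary~\ref{cor:KN} and Lemma~\ref{lem:dyadic}(i) give, for some $N$ and all $\kappa\in S^{-\infty}$,
\begin{equation}\label{eq:interp}
\|\Op^\tau(\kappa)\|\lesssim\sum_{l\ge0}\min\bigl\{2^l\|\kappa\|_{S^1,N},\,2^{-l}\|\kappa\|_{S^{-1},N}\bigr\}\lesssim\|\kappa\|_{S^1,N}^{1/2}\|\kappa\|_{S^{-1},N}^{1/2}.
\end{equation}

\emph{Step 3.} Let $\kappa\in S^0$ and $A_j=\Op^\tau(\psi^j*\kappa)$. By Lemma~\ref{lem:dyadic} and Theorem~\ref{thm:adj}, the $\tau$-symbols of $A_j$ and $A_j^*$ are $O(2^{-jr})$ in $S^r$ for every $r\in\R$. Let $i\ge j$, and apply Theorem~\ref{thm:comp} with the orders $2$ and $\pm1-2$. It shows that the symbols of $A_i^*A_j$ and $A_iA_j^*$ are $O(2^{-2(i-j)}2^{\mp j})$ in $S^{\pm1}$. By \eqref{eq:interp},
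\[
\|A_i^*A_j\|+\|A_iA_j^*\|\lesssim2^{-2|i-j|},
\]
and the case $i<j$ follows by taking adjoints. By the Cotlar--Stein lemma \cite[Ch.~VII]{St}, the partial sums of $\sum_jA_j$ are uniformly bounded on $L^2(G)$. They converge to $\Op^\tau(\kappa)$ on $\SC$, which is therefore bounded.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. If $\tau(e_G)$ is central and (a) holds, then Corollary~\ref{cor:KN} gives $\Psi^m_\tau=\Op(S^m_{\rho,\delta}(G))$. Every mapping property of the Kohn--Nirenberg classes then holds for the $\tau$-quantization as well. In particular, this applies to the Weyl quantization on every graded group throughout the range \eqref{eq:H}.

\end{document}
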